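\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand\Fp{{\mathbb F_p}}
\newcommand\K{{\mathbb K}}
\newcommand\G{{\mathcal G}}
\newcommand\g{{\mathfrak g}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ark{ark}
\DeclareMathOperator\srk{srk}
\DeclareMathOperator\rist{Rist}

\begin{document}
\title{Branch Groups and Radical Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated residually nilpotent group which is not virtually
nilpotent grows at least like $e^{\sqrt r}$. We prove that this bound,
which comes from the Lie algebra of the group, is never attained by a
residually nilpotent branch group. More generally, the growth function
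$\gamma$ of a finitely generated dense subgroup of a branch pro-$p$
group always satisfies $\limsup\log\gamma(r)/\sqrt r=\infty$. Neither
self-similarity nor a bound on the valency of the tree is assumed.

The same conclusion holds for dense subgroups of the Nottingham group.
The search for groups of growth exactly $e^{\sqrt r}$ among dense
subgroups of just-infinite pro-$p$ groups is thereby reduced to the
hereditarily just-infinite case.
\end{abstract}
\maketitle

\section{Introduction}
Our purpose is to go beyond the lower bound $e^{\sqrt r}$, which the Lie
method gives for the growth of a group, in the whole class of branch
pro-$p$ groups.

Let $\gamma_G(r)$ be the number of elements of length at most $r$ in a
finitely generated group $G$. We write $f\precsim g$ if
$f(r)\le g(Cr)$ for some $C$ and all $r\ge1$, and $f\sim g$ if the
relation holds both ways. The growth of $G$ is \emph{radical} if
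$\gamma_G\sim e^{\sqrt r}$. Grigorchuk~\cite{gr:hp} proved that a
residually-$p$ group is virtually nilpotent or satisfies
$\gamma_G\succsim e^{\sqrt r}$, and Lubotzky and Mann~\cite{lm} extended
this to residually nilpotent groups. The Gap Conjecture~\cite{gr:gap}
predicts the same threshold for all groups. Versions with smaller
exponents are known for residually soluble groups~\cite{em} and for
groups acting on rooted trees of bounded valency~\cite{emst}.

It is open whether the threshold is ever attained. Bartholdi and
Grigorchuk~\cite{bg} raised this question, and pointed out that the
natural candidates are the groups of finite width, for which the graded
group algebra has at most radical growth. The just-infinite pro-$p$
groups of finite width were then expected to be soluble, analytic, or
commensurable with loop groups or the Nottingham group; in the same
paper branch groups were added to this list.

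Grigorchuk had at one time expected his first group to have radical
growth. Leonov~\cite{leonov} and Bartholdi~\cite{ba} showed that it does
not, and its growth exponent was found by Erschler and Zheng~\cite{ez}.
These proofs use the recursive definition of the generators. The
following result uses only the branching, and only in the completion.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated dense subgroup of a branch pro-$p$
group. Then
$$\limsup_{r\to\infty}\frac{\log\gamma_G(r)}{\sqrt r}=\infty.$$
\end{thm}

\begin{cor}\label{cor:branch}
The growth of a finitely generated residually nilpotent branch group is
strictly larger than $e^{\sqrt r}$: we have
$\gamma_G\succsim e^{\sqrt r}$ and $\gamma_G\not\sim e^{\sqrt r}$.
\end{cor}

\begin{cor}\label{cor:ji}
Suppose that a just-infinite pro-$p$ group $\G$ has a finitely generated
dense subgroup of growth $\precsim e^{\sqrt r}$. Then $\G$ has an open
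subgroup which is a finite direct power of a hereditarily just-infinite
group, and $\G$ is not commensurable with the Nottingham group.
\end{cor}

Soluble and linear groups do not have intermediate growth, by the
theorems of Milnor, Wolf and Tits. Hence none of the five families just
listed contains a finitely generated dense subgroup of radical growth.
We do not settle the question for arbitrary hereditarily just-infinite
pro-$p$ groups, and our method does not improve the exponent $1/2$
itself.

The plan of the proof is as follows. Assume that the growth is at most
radical, and cut the tree at a level with $n$ vertices.
\begin{itemize}
\item We find a set of $e^{cnk}$ elements of length $O(n^2k^2)$ which,
in a finite quotient, is a direct product over the $n$ vertices. This is
still compatible with radical growth.
\item The product of $J$ conjugates of this set has $e^{c'Jnk}$
elements, provided each conjugator is generic at half of the vertices.
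\item A random walk becomes generic at all the vertices at the same
speed. The Carne--Varopoulos estimate then gives conjugators of length
$O_J(n^{3/2}k^2)$, which is negligible for large $n$.
\end{itemize}
The logarithm of the volume has been multiplied by $J$, and so has the
radius. This is impossible for radical growth.

Section~\ref{sec:lie} collects facts on Lie algebras, and
Section~\ref{sec:iso} proves the isoperimetric inequality that governs
the random walk. In Section~\ref{sec:branch} we produce many elements
with large conjugacy classes. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and its corollaries in Section~\ref{sec:ji}.

Actions are on the left, $[x,y]$ stands for $xyx^{-1}y^{-1}$, and from
now on $\log$ is taken to the base $p$. The letter $\Delta$ denotes the
augmentation ideal, over $\Fp$, of the group under discussion.

\section{Lie Algebras and Diameters}\label{sec:lie}
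A \emph{$p$-filtration} of a group $H$ is a descending series
$H=H^{(1)}\ge H^{(2)}\ge\cdots$ with $[H^{(i)},H^{(j)}]\le H^{(i+j)}$
and $(H^{(i)})^p\le H^{(pi)}$. The direct sum of its successive
quotients is a restricted Lie algebra. For $i,j\ge k$, commutation
induces an equivariant bilinear map of $\Fp[H]$-modules
\begin{equation}\label{eq:bil}
H^{(i)}/H^{(i+k)}\times H^{(j)}/H^{(j+k)}\longrightarrow
H^{(i+j)}/H^{(i+j+k)}.
\end{equation}

The fastest $p$-filtration is the dimension series
$H_j=\{h\mid h-1\in\Delta^j\}$; in a pro-$p$ group we take closures. Its
Lie algebra is written $L=L(H)$, and $N_H(k)=\log[H:H_k]$. By the
theorems of Jennings and Quillen, $\bigoplus\Delta^j/\Delta^{j+1}$ is the
restricted enveloping algebra of $L$, with the elements of $L$
primitive; see~\cite{quillen} and~\cite[Chapters 11, 12]{ddms}. Let
$L^0$ be the ordinary Lie subalgebra generated by $L_1$. It contains
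$[L,L]$, and $L$ is spanned by the powers $u^{[p^e]}$, $e\ge0$, of the
elements $u$ of a homogeneous basis of $L^0$.

We say that $H$ has \emph{at most radical growth} if, for some
$C_0\ge1$,
\begin{equation}\label{eq:rad}
\log\gamma_H(r)\le C_0\sqrt r\qquad\text{for all }r\ge1.
\end{equation}
This property passes to quotients and to finitely generated subgroups.

\begin{lem}\label{lem:diam}
For every generating set of a finitely generated group $H$, the diameter
of $H/H_k$ is at most $pkN_H(k)$. If~\eqref{eq:rad} holds, then
$N_H(k)\le pC_0^2k$ and the diameter is at most $p^2C_0^2k^2$.
\end{lem}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\Delta^{m+1}=0$ in
$\Fp[H/H_k]$ for $m=pkN_H(k)$. This algebra is therefore spanned by
products of at most $m$ elements $s-1$, with $s$ a generator, hence by
the ball of radius $m$. Under~\eqref{eq:rad} we get
$N_H(k)\le C_0\sqrt{pkN_H(k)}$.
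\end{proof}

The next argument is in the spirit of the Solovay--Kitaev algorithm, in
the form given by Kuperberg~\cite{kuperberg}: a short element lying deep
in the filtration transports a whole layer downwards.

\begin{prop}\label{prop:nonnil}
Let $H$ be a finitely generated group with a $p$-filtration, and let
$\mathfrak h$ be the corresponding Lie algebra. Suppose there are a
homogeneous $\xi\in\mathfrak h$ and $c>0$ such that, for all large $k$
and all $m\ge0$, the map $(\ad\xi)^m$ has rank at least $ck$ on
$\mathfrak h_k\oplus\dots\oplus\mathfrak h_{2k-1}$. Then the growth of
$H$ is not at most radical.
\end{prop}
\begin{proof}
Assume~\eqref{eq:rad}. By Lemma~\ref{lem:diam}, $H/H^{(2k)}$ has
diameter at most $Ck^2$ for some $C$. Let $x\in H^{(d)}$ represent
$\xi$. Fix $t$, let $k$ be large, and let $q$ be the least power of $p$
with $qd\ge k$.

For $I\subseteq\{0,\dots,t-1\}$ let $\Phi_I$ be the composite of the
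maps $h\mapsto[x^{p^iq},h]$, $i\in I$, and put
$\sigma_I=qd\sum_{i\in I}p^i$. By~\eqref{eq:bil}, $\Phi_I$ induces a
linear map
$$H^{(k)}/H^{(2k)}\longrightarrow H^{(k+\sigma_I)}/H^{(2k+\sigma_I)}.$$
Its associated graded map is a power of $\ad\xi$, so its image has at
least $p^{ck}$ elements. They are represented by elements $\Phi_I(h)$ of
length at most $2^{|I|}(Ck^2+2p^tk|x|)\le2^{|I|+1}Ck^2$.

The intervals $[k+\sigma_I,2k+\sigma_I)$ are pairwise disjoint.
Multiplying one representative for each $I$, in increasing order of
$\sigma_I$, we therefore obtain at least $p^{c2^tk}$ distinct elements
of length at most $2C3^tk^2$. Thus $c2^t\le C_0\sqrt{2C3^t}$, which
fails for large $t$.
\end{proof}

Call an infinite-dimensional graded Lie algebra \emph{just-infinite} if
its non-zero graded ideals have finite codimension. Every
infinite-dimensional graded Lie algebra generated by a
finite-dimensional component of degree one has a just-infinite quotient.
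This follows from Zorn's lemma, since a graded ideal has finite
codimension exactly when it contains one whole component.

\begin{lem}\label{lem:dich}
Let $\g$ be a just-infinite graded Lie algebra over $\Fp$, generated by
a finite-dimensional $\g_1$. Then $[\g_1,u]\ne0$ for every non-zero
homogeneous $u$, and one of the following holds.
\begin{enumerate}
\item For some homogeneous $\xi$ and some $a$, the map $\ad\xi$ is
injective on $\g_{\ge a}$.
\item There are arbitrarily large $k$ such that, for all $m\ge8k$ and
$1\le i\le2k$, we have $[\g_i,\g_j]\ne0$ for some $j\in[m/2,m-i]$.
\end{enumerate}
\end{lem}
\begin{proof}
If $[\g_1,u]=0$, then $u$ spans an ideal, so $u=0$.

Suppose first that some $V=\g_{\ge a}$ is abelian. It is an
infinite-dimensional, finitely generated module over the
finite-dimensional algebra $\g/V$. By the Poincar\'e--Birkhoff--Witt
theorem, some homogeneous $\xi$ is not nilpotent on $V$. If $q\ge a$ is
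a power of $p$, then $D=(\ad\xi)^q$ is a derivation with values in $V$,
so $D[w,u]=[w,Du]$ for $w\in\g$ and $u\in V$. Hence $V\cap\ker D$ is a
graded ideal. It cannot have finite codimension, as $\xi$ is not
nilpotent on $V$. So it is zero, and (1) holds.

Suppose now that no $\g_{\ge a}$ is abelian. Call $(i,j)$ \emph{active}
if $[\g_i,\g_j]\ne0$. Since $\g_i=[\g_{i-1},\g_1]$ for $i\ge2$, the
Jacobi identity gives
\begin{equation}\label{eq:active}
(i,j)\text{ active}\ \Longrightarrow\ (i-1,j)\text{ or }(i-1,j+1)\text{ active}.
\end{equation}
Given $a$, let $s$ be the least sum of an active pair with both entries
at least $a$. By minimality, \eqref{eq:active} lets us move a unit from
the larger entry to the smaller. So
$(\lfloor s/2\rfloor,\lceil s/2\rceil)$ is active.

Put $k=\lfloor s/4\rfloor$, which tends to infinity with $a$. The ideal
$[\g_{\ge2k},\g_{\ge2k}]$ is non-zero in degree $s$, hence in every
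degree $m\ge s$. For $m\ge8k$ there is thus an active pair $(i_0,j_0)$
with $2k\le i_0\le j_0$ and $i_0+j_0=m$. Lowering the first entry
by~\eqref{eq:active} gives (2).
\end{proof}

\section{An Isoperimetric Inequality for $p$-Groups}\label{sec:iso}
We show that a subset of a finite $p$-group $P$ whose relative boundary
is much smaller than $1/\log|P|$ has nearly full logarithmic size. An
iterated commutator in varying generators can have a large boundary. We
avoid this by iterating a single operator with generic coefficients, as
in the classical construction of cyclic vectors in differential modules.

\begin{prop}\label{prop:iso}
Let $P$ be a finite $p$-group generated by $S$, and let $N=\log|P|$. For
$E\ge0$, let $N_E$ be the dimension of the subspace of $L=L(P)$ spanned
by the $u^{[p^e]}$ with $u\in L^0$ and $e\le E$. Let
$F^-\subseteq F\subseteq P$ satisfy $F\ne\emptyset$, $SF^-\subseteq F$
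and $|F^-|=(1-\delta)|F|$. Then
$$\log|F|\ge N_E-2p^{E+1}N^2\delta.$$
\end{prop}
\begin{proof}
Let $U$ be the restricted enveloping algebra of $L$, and let
$x_s\in L_1$ be the class of $s-1$. Let $C^-\subseteq C\subseteq U$ be
the graded spaces associated with the linear spans of $F^-$ and $F$.
Their dimensions are $|F^-|$ and $|F|$, we have $x_sC^-\subseteq C$, and
$C$ is a subcoalgebra of $U$.

We extend scalars, without change of notation, to the field $\K$ of
rational functions over $\Fp$ in variables $t_{s,a}$, where $s\in S$ and
$0\le a\le N$. Put
$$\partial_{s,a}=\frac\partial{\partial t_{s,a}},\qquad
\partial=\sum_{s}\sum_{a<N}t_{s,a+1}\partial_{s,a},\qquad
\nabla=\partial+\sum_st_{s,0}\ad x_s,$$
where derivations of $\K$ act on coefficients.

\emph{The vectors $\nabla^mx_s$ with $m<N$ span $L^0$.} Their span $W$
is $\nabla$-invariant, because the spans of successive derivatives form
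an increasing chain in a space of dimension $N$. These vectors do not
involve the $t_{s,N}$, so $W$ is invariant under every $\partial_{s,N}$.
We have $[\partial_{s,a},\nabla]=\partial_{s,a-1}$ for $a\ge1$, and
$[\partial_{s,0},\nabla]=\ad x_s$. By descending induction $W$ is
invariant under every $\ad x_s$, so $W=L^0$.

\emph{These vectors almost preserve $C$.} For $y\in U$, define its
\emph{defect} as the codimension in $C$ of $\{c\in C\mid yc\in C\}$,
divided by $\dim C$. The defect of a product is at most the sum of the
defects.

Consider the operator $\mathcal X=\partial+\sum_st_{s,0}x_s$ on $U$, in
which $x_s$ acts by left multiplication. It maps $C^-$ into $C$, and it
is linear over the subfield $\K^p$, over which $\K$ is finite. For
$y\in L$ we have $[\mathcal X,y]=\nabla y$. Therefore
$$\nabla^mx_s=\sum_{j=0}^m(-1)^j\binom mj\mathcal X^{m-j}x_s\mathcal X^j.$$
For $c\in C$ set
$$c_j=\mathcal X^jc,\qquad d_0=x_sc_0,\qquad
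d_j=\mathcal Xd_{j-1}+(-1)^j\binom mjx_sc_j,$$
so that $d_m=(\nabla^mx_s)c$. Require successively that
$c_0,\dots,c_m,d_0,\dots,d_{m-1}$ lie in $C^-$. Each requirement is
$\K^p$-linear and bears on a vector already known to lie in $C$, so it
costs a relative codimension of at most $\delta$. Together they imply
$d_m\in C$. The defect of $\nabla^mx_s$ is thus at most
$(2m+1)\delta\le2N\delta$.

The $p$-map is semilinear modulo $[L,L]\subseteq L^0$. Hence the $p^e$-th
powers, $e\le E$, of our vectors span a subspace of $L$ of dimension at
least $N_E$. So $L$ has a basis $y_1,\dots,y_N$ whose first $N_E$
elements have defect at most $\epsilon=2p^EN\delta$.

\emph{Counting monomials.} Order the basis
$y^\alpha=y_1^{\alpha_1}\cdots y_N^{\alpha_N}$ of $U$, with
$0\le\alpha_i<p$, first by $\sum\alpha_i$ and then lexicographically.
Let $\mathcal C$ be the set of leading exponents of non-zero elements of
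$C$; it has $|F|$ elements. As $C$ is a subcoalgebra, it is stable under
the operators $y^\alpha\mapsto\alpha_iy^{\alpha-e_i}$. So $\mathcal C$
is closed under decreasing coordinates.

If $c$ has leading exponent $\alpha$ and $\alpha_i<p-1$, then $y_ic$ has
leading exponent $\alpha+e_i$. For $i\le N_E$, therefore, at most
$\epsilon|F|$ lines in direction $i$ meet $\mathcal C$ without being
contained in it, and they carry at most $p\epsilon|F|$ points of
$\mathcal C$. Let $\alpha$ be uniformly distributed on $\mathcal C$. The
chain rule for the entropy $\mathrm H$ gives
$$\log|F|=\mathrm H(\alpha)\ge\sum_{i\le N_E}
\mathrm H\big(\alpha_i\mid(\alpha_j)_{j\ne i}\big)\ge N_E(1-p\epsilon).\qedhere$$
\end{proof}

\begin{cor}\label{cor:iso}
Given $C_1,\eta>0$, there is $c=c(p,C_1,\eta)>0$ with the following
property. Let $Q$ be a finitely generated pro-$p$ group with
$N_Q(j)\le C_1j$ for all large $j$. Let $K$ be large enough, and let $S$
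be any generating set of $P=Q/Q_K$. If $F^-\subseteq F\subseteq P$,
$SF^-\subseteq F$ and $|F|\le p^{-\eta K}|P|$, then
$|F\setminus F^-|\ge c|F|/K$.
\end{cor}
\begin{proof}
We have
$$N-N_E\le\sum_{p^E<p^e\le K}N_Q(\lceil K/p^e\rceil)\le C_1p^{-E}K+O_Q(\log K).$$
Choose $E$ with $C_1p^{-E}\le\eta/4$. For large $K$,
Proposition~\ref{prop:iso} gives
$\eta K/2\le2p^{E+1}C_1^2K^2\delta$.
\end{proof}

We shall turn this into an estimate for random walks by a standard
argument; compare~\cite{gmt}. Let a finite symmetric set $S$ act on a
finite set $\Omega$. The \emph{lazy walk} stays put with probability
$1/2$, and otherwise applies a uniformly chosen element of $S$. A
\emph{boundary pair} of $F\subseteq\Omega$ is a pair $(\omega,s)$ such
that exactly one of $\omega$ and $s\omega$ lies in $F$.

\begin{lem}\label{lem:walk}
Let $0<V\le|\Omega|$, and suppose that every $F$ with $|F|\le V$ has at
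least $\phi|F|$ boundary pairs. There is a constant $C_S$, depending
only on $|S|$, such that at any time $T\ge C_S\phi^{-2}\ln|\Omega|$ the
lazy walk, from any starting point, lies in a given set $\mathcal E$
with probability at most $2\sqrt{|\mathcal E|/V}$.
\end{lem}
\begin{proof}
Let $\mu_t$ be the law at time $t$ and $\mathcal D$ the Dirichlet form.
Laziness gives $\|\mu_{t+1}\|_2^2\le\|\mu_t\|_2^2-\mathcal D(\mu_t)$.
The function $f=\max(\mu_t-1/V,0)$ is supported on at most $V$ points,
and $\|f\|_2^2\ge\|\mu_t\|_2^2-2/V$. By Cheeger's inequality,
$\mathcal D(\mu_t)\ge\mathcal D(f)\ge c_S\phi^2\|f\|_2^2$, with $c_S>0$
depending only on $|S|$. So $\|\mu_t\|_2^2$ is multiplied by at most
$1-c_S\phi^2/2$ at each step until it falls below $4/V$. The
Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Conjugacy Classes in Branch Groups}\label{sec:branch}
Let $\mathcal T$ be a locally finite rooted tree in which every vertex
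has at least two children, and let a group $Q$ act faithfully on it and
transitively on each level. The \emph{rigid stabilizer} $\rist_Q(w)$
consists of the elements acting trivially outside the subtree
$\mathcal T_w$ below $w$. The group $Q$ is a \emph{branch group} if, for
every level $Y$, the direct product $\prod_{w\in Y}\rist_Q(w)$ has finite
index. It is a \emph{branch pro-$p$ group} if moreover it is closed in
$\operatorname{Aut}\mathcal T$ and acts on each level as a $p$-group.
The products above are then open.

The following lemma is a special case of a phenomenon studied by
Ab\'ert~\cite{abert}.

\begin{lem}\label{lem:cycles}
Let $R$ be an open subgroup of a branch pro-$p$ group $Q$, and let
$q\ge1$. There are $\zeta\in R$ and a level $Y$ such that $\zeta^q$
moves at least half of the vertices of $Y$.
\end{lem}
\begin{proof}
Let $f(\zeta,Y)$ be the number of cycles of $\zeta$ on $Y$, divided by
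$|Y|$. It is enough to make $f\le1/(2q)$. Start with $\zeta=1$ and a
level $Y$ whose pointwise stabilizer lies in $R$.

Choose a deeper level $Y'$ on which the groups $\rist_Q(w)$, $w\in Y$,
act non-trivially. Take a vertex $w$ in a cycle of $\zeta$ on $Y$, of
length $m$. A non-trivial normal subgroup of a transitive $p$-group
contains a non-trivial central element, which has no fixed point. Hence
some $y\in\rist_Q(w)$ has no fixed point on $Y'\cap\mathcal T_w$. On
this set the return maps $\zeta^m$ and $\zeta^my$ have no common fixed
point, so one of them fixes at most half of it. Keep $\zeta$ or replace
it by $\zeta y$ accordingly.

Doing this for every cycle yields $\zeta'\in R$ with
$f(\zeta',Y')\le\frac34f(\zeta,Y)$, and we iterate.
\end{proof}

\subsection{Ranks of bilinear maps}
Let $\beta:E_1\times E_2\to E_3$ be a bilinear map of finite-dimensional
spaces over $\Fp$, and let
$\varphi(h,u,\lambda)=\lambda(\beta(h,u))$ be the corresponding form on
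$E_1\times E_2\times E_3^*$. The \emph{slice rank} $\srk\beta$ is the
least sum of the codimensions of three subspaces on whose product
$\varphi$ vanishes. The \emph{analytic rank} is
$$\ark\beta=-\log\Big(\frac1{|E_1|}\sum_{h\in E_1}p^{-\rk\beta(h,\cdot)}\Big);$$
it is clearly additive on direct sums. By a theorem of Adiprasito,
Kazhdan and Ziegler~\cite{akz} (see also~\cite{cm,lampert}), there is a
constant $\kappa=\kappa(p)$ such that always
\begin{equation}\label{eq:akz}
\srk\beta\le\kappa(\ark\beta+1).
\end{equation}
The next lemma is proved by Kempf's uniqueness argument~\cite{kempf}.

\begin{lem}\label{lem:kempf}
Suppose that the $E_i$ are modules over a finite $p$-group and that
$\beta$ is equivariant. If $\tau\ge9\srk\beta$, then
$\Delta^\tau\beta(\Delta^\tau E_1,\Delta^\tau E_2)=0$.
\end{lem}
\begin{proof}
A basis $(e_i)$ of a vector space and numbers $\omega_i\ge0$ define a
\emph{weight} $\omega(\sum c_ie_i)=\max\{\omega_i\mid c_i\ne0\}$, with
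$\omega(0)=0$. The number $\|\omega\|^2=\sum\omega_i^2$ depends only on
the function $\omega$. Any two weights can be defined using a common
basis, since this is true of any two flags.

Call a triple of weights on $E_1,E_2,E_3^*$ \emph{admissible} if the
weights of $h,u,\lambda$ add up to at least $1$ whenever
$\varphi(h,u,\lambda)\ne0$. It suffices to check this on the defining
bases. The midpoint of two admissible triples, taken in common bases, is
therefore admissible. As there are finitely many bases, some admissible
triple minimizes the sum of the three squared norms. It is unique by
strict convexity, hence invariant under the group.

Weights with values $0$ and $1$ show that the minimum is at most
$\srk\beta$. The three subspaces $\{\omega<1/3\}$ are thus submodules of
codimension at most $\tau$, and $\varphi$ vanishes on their product.
Finally, a submodule of codimension at most $\tau$ in a module $E$
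contains $\Delta^\tau E$.
\end{proof}

\subsection{Elements with large classes}
\begin{prop}\label{prop:classes}
There is $\theta=\theta(p)>0$ with the following property. Let $Q$ be a
branch pro-$p$ group having a finitely generated dense subgroup of at
most radical growth. Let $Y$ be a level, let $J\ge1$, and put
$\Lambda=2\cdot4^J+1$. Then there are arbitrarily large $k$ for which the
following holds.

For every $z\in Q$ moving at least half of $Y$, there is
$B\subseteq Q_k/Q_{2k}$ with $|B|\ge p^{\theta k}/2$ such that, whenever
$h\ne h'$ lie in $B$ and $b\in Q_k$ represents $(z-1)(h-h')$, the
conjugacy class of $b$ in $Q/Q_{\Lambda k}$ has at least
$p^{J\theta k/2}$ elements.
\end{prop}
\begin{proof}
The group $Q$ has infinite rank, since it contains arbitrarily long
direct products. By Lazard's criterion~\cite[Theorem 11.4]{ddms}, no
component of $L=L(Q)$ vanishes. As $L_j=L^0_j$ when $p\nmid j$, the
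algebra $L^0$ is infinite-dimensional. Let $\g$ be a just-infinite
quotient of it. Case (1) of Lemma~\ref{lem:dich} is excluded by
Proposition~\ref{prop:nonnil}, applied to the dense subgroup with the
induced filtration. So we may take a large $k$ as in case (2).

Put $M=Q_k/Q_{2k}$ and $\tau=\lfloor k/4\rfloor$. For $1\le l\le J$,
apply case (2) with $m=2\cdot4^lk$ and $i=k+\tau$. It gives an integer
$j_l$ with
$$[\g_{k+\tau},\g_{j_l+\tau}]\ne0,\qquad[j_l,j_l+k)\subseteq[m/4,m).$$
These $J$ intervals are disjoint, and $j_l+2k\le\Lambda k$. Fix $l$ for
the moment, write $j=j_l$, and consider the commutator map
$$\beta=\beta_l:M\times V\to V',\qquad V=Q_j/Q_{j+k},\quad V'=Q_{j+k}/Q_{j+2k}.$$
Every element of $L^0_{k+\tau}$ is represented in $\Delta^\tau M$, and
every element of $L^0_{j+\tau}$ in $\Delta^\tau V$. A non-zero bracket in
$\g$ remains non-zero after $\tau$ further brackets with suitable
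elements of $\g_1$. Since $3\tau<k$, we conclude that
\begin{equation}\label{eq:margin}
\Delta^\tau\beta(\Delta^\tau M,\Delta^\tau V)\ne0.
\end{equation}

We now split $\beta$ over the vertices of $Y$. Write $R_w=\rist_Q(w)$,
$D=\prod_{w\in Y}R_w$ and $d=[Q:D]$. Let $M_w,V_w,V'_w$ be the subspaces
of $M,V,V'$ represented by elements of $R_w$, and let $V''$ be the
quotient of $V'$ by its $D$-invariants. Distinct $R_w$ commute. So if a
sum of vectors $v_w\in V'_w$ is $D$-invariant, then each $v_w$ is; that
is, the images of the $V'_w$ in $V''$ are independent. The map
$$\bar\beta:\bigoplus_{w\in Y}M_w\times\bigoplus_{w\in Y}V_w\longrightarrow V''$$
induced by $\beta$ is therefore a direct sum of $|Y|$ isomorphic
bilinear maps. It is $Q$-equivariant.

For large $k$ the group $Q_k$ normalizes each $R_w$. Hence
$\sum M_w\supseteq[D,M]\supseteq\Delta^dM$, and likewise
$\sum V_w\supseteq\Delta^dV$. Also, $\Delta^d$ annihilates the
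$D$-invariants of $V'$. Lemma~\ref{lem:kempf} and~\eqref{eq:margin} now
give $9\srk\bar\beta+d>\tau$. By~\eqref{eq:akz},
$\ark\bar\beta\ge12\theta k$ for large $k$, where
$\theta=1/(600\kappa)$.

Since $z$ moves half of $Y$, there is $W\subseteq Y$ with
$|W|\ge|Y|/6$ and $zW\cap W=\emptyset$. The summand of $\bar\beta$
indexed by $W$ has analytic rank at least $2\theta k$. So the proportion
of $h\in M_W=\bigoplus_{w\in W}M_w$ with
$\rk\bar\beta(h,\cdot)\le\theta k$ is at most $p^{-\theta k}$. For
$h\in M_W$ and $u\in\sum_{w\in W}V_w$ we have $\beta(zh,u)=0$, whence
\begin{equation}\label{eq:zrank}
\rk\beta((z-1)h,\cdot)\ge\rk\bar\beta(h,\cdot).
\end{equation}

Call $h\in M_W$ \emph{poor} if $\rk\bar\beta_l(h,\cdot)\le\theta k$ for
at least half of the values of $l$. The proportion of poor elements is
at most $2p^{-\theta k}$. A maximal subset of $M_W$ in which no
difference of distinct elements is poor therefore has at least
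$p^{\theta k}/2$ elements. By~\eqref{eq:zrank} it embeds in $M$; let $B$
be its image.

Finally, let $b$ be as in the statement. An element of $Q_{j_l}$ that
commutes with $b$ modulo $Q_{\Lambda k}$ lies in the kernel of
$\beta_l(b,\cdot)$. As the intervals $[j_l,j_l+k)$ are disjoint, the
centralizer of $b$ in $Q/Q_{\Lambda k}$ has index at least
$\prod_lp^{\rk\beta_l(b,\cdot)}\ge p^{J\theta k/2}$.
\end{proof}

\section{Dense Subgroups of Branch Pro-$p$ Groups}\label{sec:proof}
This section proves Theorem~\ref{thm:main}. Let $G$ be dense in the
branch pro-$p$ group $\G$, let $S$ be a finite symmetric generating set
of $G$, and assume for a contradiction that $G$
satisfies~\eqref{eq:rad}. Put $C_1=2pC_0^2$. With $\theta$ as in
Proposition~\ref{prop:classes}, fix integers $J$ and $J'$ such that
\begin{equation}\label{eq:J}
J\theta/4>C_0\sqrt{21pC_1J},\qquad(J'/2-2J-2)\theta\ge2,
\end{equation}
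and put $\Lambda=2\cdot4^{J'}+1$. We next choose a level $X$ of the tree,
with $n$ vertices. It only has to satisfy $n\ge8C_2^2\Lambda^4$, for a
constant $C_2$ that appears below and depends only on $|S|$, $p$, $C_1$
and $\Lambda$. The integer $k$ is chosen last and is as large as needed.

\subsection{Sections at a level}
Fix $o\in X$ and a spanning tree of the Schreier graph of $G$ on $X$. It
defines elements $\tau_v\in G$ of length less than $n$, with
$\tau_vo=v$ and $\tau_o=1$. Let $Q$ be the group induced on
$\mathcal T_o$ by the stabilizer of $o$ in $\G$. It is a branch pro-$p$
group, and the image $R$ of $\rist_\G(o)$ is open in it. For $g\in\G$
and $v\in X$, let $g_v\in Q$ be induced by $\tau_{gv}^{-1}g\tau_v$. The
elements $s_v$, for $s\in S$ and $v\in X$, generate a dense subgroup of
$Q$ of at most radical growth.

The group $\G$ acts on $X\times Q/Q_j$ by $g(v,x)=(gv,g_vx)$. Let
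$\Gamma_j\le(Q/Q_j)\wr\operatorname{Sym}(X)$ be the resulting finite
group. It is also the image of $G$.

\begin{lem}\label{lem:level}
The diameter of $\Gamma_j$ is at most $pC_1n^2j^2$, and
$N_Q(j)\le C_1j$ for all large $j$.
\end{lem}
\begin{proof}
The group $\Gamma_j$ acts faithfully on the direct sum, indexed by $X$,
of copies of $\Fp[Q/Q_j]/\Delta^j$. This module has a filtration of
length $j$ whose factors are sums of copies of $\Fp[X]$. As $G$ acts on
$X$ as a $p$-group, the $n$-th power of its augmentation ideal
annihilates $\Fp[X]$. So $\Gamma_j$ is a quotient of $G/G_{nj}$, and
Lemma~\ref{lem:diam} bounds its diameter. Moreover $\Gamma_j$ contains
$(RQ_j/Q_j)^X$, so
$$n\big(N_Q(j)-\log[Q:R]\big)\le N_G(nj)\le C_1nj/2.\qedhere$$
\end{proof}

Choose a power $q\ge4n\Lambda^2$ of $p$. Take $\zeta\in R$ and a level
$Y$ of $\mathcal T_o$ from Lemma~\ref{lem:cycles}. Then take a large $k$
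from Proposition~\ref{prop:classes}, applied to $Q$, $Y$ and $J'$. We
write
$$K=\Lambda k,\qquad P=Q/Q_K,\qquad\Gamma=\Gamma_K,$$
and measure lengths in $\Gamma$ with respect to $S$.

\subsection{A product set of short elements}
The group $G$ itself need not have non-trivial rigid stabilizers. A
$q$-th power provides a substitute which is short enough.

\begin{lem}\label{lem:A}
There is $A\subseteq P$ with $p^{\theta k/2}\le|A|\le p^{\theta k}$ such
that:
\begin{enumerate}
\item for distinct $a,a'\in A$, the conjugacy class of $a'a^{-1}$ in $P$
has at least $p^{J'\theta k/2}$ elements;
\item the subset $A^X$ of the base group $P^X$ lies in $\Gamma$, and its
elements have length at most $20pC_1n^2k^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $j=\lceil K/q\rceil$. By Lemma~\ref{lem:level}, some $y\in G$ of
length at most $pC_1n^2j^2$ has the same image in $\Gamma_j$ as the
element of $\rist_\G(o)$ inducing $\zeta$. Let $z=y^q$. Then $z$ fixes
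$X$ pointwise, and $z_v\in Q_{qj}\le Q_K$ for $v\ne o$. Also
$z_o\in\zeta^qQ_j$, so $z_o$ moves at least half of $Y$ when $k$ is
large. The length of $z$ is at most
$$q\cdot pC_1n^2(2K/q)^2\le pC_1nk^2.$$

Let $B\subseteq Q_k/Q_{2k}$ be the set given by
Proposition~\ref{prop:classes} for $z_o$, reduced to
$\lceil p^{\theta k}/2\rceil$ elements. By Lemma~\ref{lem:diam}, applied
to the generators $s_v$, every $h\in B$ is represented by $g_o$ for some
$g\in G$ that fixes $o$ and has length at most
$$2n\cdot2pkN_Q(2k)\le8pC_1nk^2.$$
The image of $[z,g]$ in $\Gamma$ lies in $P^X$. Its coordinate at $o$ is
$[z_o,g_o]$, and all its other coordinates are trivial. Let $A$ be the
set of these elements $[z_o,g_o]$ of $P$, one for each $h$. Since
$[z_o,g_o]$ represents $(z_o-1)h$, property (1) holds.

Conjugation by $\tau_v$ moves the coordinate from $o$ to $v$, and gives
an element of length at most $20pC_1nk^2$. Multiplying over $v\in X$
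yields (2).
\end{proof}

\subsection{Short generic conjugators}
The following lemma contains the gain. The sets $\mathcal E_w$ are
arbitrary, and the conjugator has to avoid half of them simultaneously.

\begin{lem}\label{lem:generic}
For each $w\in X$, let $\mathcal E_w\subseteq P$ have at most
$p^{-2k}|P|$ elements. There is $g\in\Gamma$ of length at most
$n^2k^2/2$ such that $g_v\notin\mathcal E_{gv}$ for at least half of the
vertices $v\in X$.
\end{lem}
\begin{proof}
Let $\Omega=X\times P$ and $V=p^{-k}|P|$. Take $F\subseteq\Omega$ with
$|F|\le V$, and let $F^+$ be its projection to $P$. Let $F^-$ be the set
of $x\in F^+$ such that no $((v,x),s)$ is a boundary pair of $F$. The set
$X\times\{x\}$ is connected by a lift of the spanning tree. So for
$x\in F^-$ it lies in $F$, and then $s_vx\in F^+$ for all $s$ and $v$.
Corollary~\ref{cor:iso}, with $\eta=1/\Lambda$, shows that the number of
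boundary pairs of $F$ is at least
$$|F^+\setminus F^-|\ge\frac cK|F^+|\ge\frac c{nK}|F|,$$
where $c$ depends only on $p$, $C_1$ and $\Lambda$.

Let $\mathbf g$ be the position of the lazy walk on $\Gamma$ at time
$T=\lceil C_S(nK/c)^2\ln|\Omega|\rceil$. For large $k$ we have
$$T\le C_2n^2K^3,\qquad\ln(4|\Gamma|)\le C_2nK,$$
with $C_2$ depending only on $|S|$, $p$, $C_1$ and $\Lambda$. Apply
Lemma~\ref{lem:walk} to the starting point $(v,1)$ and the set
$\{(w,x)\mid x\in\mathcal E_w\}$. For each $v$, the probability that
$\mathbf g_v\in\mathcal E_{\mathbf gv}$ is at most
$2\sqrt{np^{-k}}\le1/10$. With probability at least $4/5$, this happens
for at most half of the vertices.

The Carne--Varopoulos estimate~\cite{carne} states that
$\mathbf g$ equals a given element of length $\ell$ with probability at
most $2e^{-\ell^2/2T}$. Summing over $\Gamma$, we find that with
probability at least $1/2$ the length of $\mathbf g$ is at most
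$$\sqrt{2T\ln(4|\Gamma|)}\le\sqrt2\,C_2\Lambda^2n^{3/2}k^2\le n^2k^2/2,$$
by the choice of $n$. Some element of $\Gamma$ has both properties.
\end{proof}

\subsection{Counting}
We construct subsets $\mathcal D_0,\dots,\mathcal D_J$ of
$\Gamma\cap P^X$. Each $\mathcal D_i$ will be a direct product
$\prod_{w\in X}D_w$ with $|D_w|\le|A|^i$. Start with
$\mathcal D_0=\{1\}$. Given $\mathcal D_i$ with $i<J$, put
$$\mathcal E_w=\{x\in P\mid xa'a^{-1}x^{-1}\in D_w^{-1}D_w\text{ for some }a\ne a'\text{ in }A\}.$$
By Lemma~\ref{lem:A}(1) and~\eqref{eq:J},
$$|\mathcal E_w|/|P|\le|A|^2|D_w|^2p^{-J'\theta k/2}\le p^{-2k}.$$
Take $g$ from Lemma~\ref{lem:generic} and set
$\mathcal D_{i+1}=\mathcal D_i\cdot gA^Xg^{-1}$. This is again a direct
product, whose factor at $w=gv$ is $D_w\cdot g_vAg_v^{-1}$. That factor
always has at least $|D_w|$ elements, and it has exactly $|D_w||A|$ if
$g_v\notin\mathcal E_w$. Therefore
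$|\mathcal D_{i+1}|\ge|\mathcal D_i||A|^{n/2}$.

We arrive at $\log|\mathcal D_J|\ge J\theta nk/4$. By
Lemmata~\ref{lem:A} and~\ref{lem:generic}, the elements of
$\mathcal D_J$ have length at most $21pC_1Jn^2k^2$. Now~\eqref{eq:rad}
gives
$$J\theta nk/4\le C_0\sqrt{21pC_1J}\;nk,$$
contrary to~\eqref{eq:J}. Theorem~\ref{thm:main} is proved.\qed

\section{Discrete Branch Groups and Just-Infinite Groups}\label{sec:ji}
It remains to derive the two corollaries. The first requires a remark on
the action of a residually nilpotent group on its tree.

\begin{lem}\label{lem:resnil}
A finitely generated residually nilpotent branch group $G$ acts on all
levels as a $p$-group, for a single prime $p$.
\end{lem}
\begin{proof}
Embed $G$ in its pronilpotent completion, and fix a level $X$. The
closures of the groups $\rist_G(v)$, $v\in X$, commute with each other.
They are non-abelian, since an element of $\rist_G(v)$ moving a vertex
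$w$ does not centralize $\rist_G(w)$. Hence they are distinct. Their
normalizers are closed and of finite index, so the completion permutes
them continuously. Thus $G$ acts on every level as a nilpotent group.

Take $v\in X$ and a deeper level on which $\rist_G(v)$ acts
non-trivially. On that level some element of $\rist_G(v)$ has prime
order $p$. The Hall $p'$-subgroup of the group induced on that level
commutes with this element, so it preserves its support and fixes $v$.
Being normal, it fixes all of $X$. So $G$ acts on $X$ as a $p$-group,
and the prime is determined by the first level.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:branch}]
By Lemma~\ref{lem:resnil}, the closure of $G$ in the automorphism group
of the tree is a branch pro-$p$ group. Theorem~\ref{thm:main} shows that
$\gamma_G\not\precsim e^{\sqrt r}$. The group $G$ is residually-$p$ and
not virtually nilpotent, so $\gamma_G\succsim e^{\sqrt r}$
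by~\cite{gr:hp}; see also~\cite[Section 2]{bg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ji}]
By the dichotomy of Wilson and Grigorchuk~\cite[Theorem 3]{gr:ji}, a
just-infinite profinite group is a branch group or has an open subgroup
which is a finite direct power of a hereditarily just-infinite group.
Theorem~\ref{thm:main} excludes the first possibility.

If $\G$ were commensurable with the Nottingham group, some open subgroup
of the latter would have a finitely generated dense subgroup $H$ of at
most radical growth. The subgroups $\{t+O(t^{i+1})\}$ form a
$p$-filtration of the Nottingham group, whose Lie algebra has a basis
$e_1,e_2,\dots$ with $[e_i,e_j]=\pm(j-i)e_{i+j}$; see~\cite{camina}. The
Lie algebra of the induced filtration of $H$ contains $e_j$ for all
large $j$. If $d$ is a large multiple of $p$, then
$(\ad e_d)^me_j=\pm j^me_{j+md}$, which is non-zero whenever
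$p\nmid j$. This contradicts Proposition~\ref{prop:nonnil}.
\end{proof}

The proof of Theorem~\ref{thm:main} needs arbitrarily many commuting
factors. It sees them only beyond a scale that we do not control, which
is why the gain is unbounded but not explicit. We leave two problems.

\begin{problem}
Can a hereditarily just-infinite pro-$p$ group contain a finitely
generated dense subgroup of radical growth?
\end{problem}

\begin{problem}
Is there $\alpha>1/2$ such that every finitely generated dense subgroup
of a branch pro-$p$ group has growth at least $e^{r^\alpha}$?
\end{problem}

\end{document}
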